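\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cont}{cont}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Sym}{\mathcal S}

\title[The interchange process on dense graphs]%
{Bosonic and fermionic product states\\ and the interchange process on dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, to leading order, the least eigenvalue of the interchange process on a dense weighted graph in every irreducible representation of the symmetric group. The answer is a variational formula over product states with a bosonic and a fermionic part, and the error is uniform in the Young diagram. As an application, we show that the optimal constant in the Hermon--Salez comparison with random transpositions is asymptotically $2/3$ for dense graphs and $1$ for tori. We also prove an asymptotic form of Alon's $2/3$-conjecture for dense graphs and diagrams with at most two macroscopic rows. We do not prove that conjecture in general.
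\end{abstract}

\maketitle

\section{Introduction}
This paper is about the way a card shuffle relaxes beyond its slowest mode. Place a card on each of the $n$ vertices of a graph, and swap the cards at $x$ and $y$ at rate $w_{xy}$. The resulting Markov chain is the {\em interchange process}, and its Laplacian is the element
\[
H_w=\sum_{x<y}w_{xy}\,(1-(xy))
\]
of the group algebra of the symmetric group $\Sym_n$. For a partition $\tau\vdash n$, let $\lambda(w,\tau)$ be the least eigenvalue of $H_w$ in the irreducible representation $V_\tau$. The number $\gamma=\lambda(w,(n-1,1))$ is the spectral gap of the walk of a single card. Caputo, Liggett, and Richthammer \cite{CLR} proved Aldous' conjecture that $\lambda(w,\tau)\ge\gamma$ for all $\tau\ne(n)$.

For most $\tau$ the true value is far larger than $\gamma$, and two conjectures address its size. Hermon and Salez \cite{HS} conjectured that
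\begin{equation}\label{eq:HS}
H_w\ge c\,\frac{\gamma}{n}\,H_K
\end{equation}
for a universal $c>0$, where $H_K$ is the Laplacian of the complete graph with unit weights. Alon \cite{Alon} conjectured that
\begin{equation}\label{eq:alon}
\lambda(w,\tau)\ge\tfrac23\,\lambda(w,\sigma)
\end{equation}
whenever $\sigma$ dominates $\tau$, written $\sigma\trianglerighteq\tau$. Alon and Kozma \cite{AK13} had shown that the constant cannot be $1$.

\medskip
Earlier results come in two kinds. Comparison arguments apply to all graphs, but lose constants. They give (\ref{eq:HS}) with a mixing time in place of $1/\gamma$ \cite{AK20}, they give (\ref{eq:HS}) in the representations with $\tau_1\ge n/2$ \cite{Alon,HKS}, and they give (\ref{eq:alon}) with $n^{-3}$ in place of $2/3$ \cite{Alon}. Exact computations need a highly symmetric graph; examples are the quasi-complete graphs, for which (\ref{eq:alon}) is proved in \cite{Alon}, and the two-block graphs of \cite{BRR}. In mathematical physics one instead compares $H_w$ with a classical spin system \cite{Lieb,Simon,BH}. The error in such a comparison grows with the number of spin states, which here is the number of rows of $\tau$.

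Our main idea is to treat the long rows and the long columns of $\tau$ as two separate classical systems, and to show that the remainder of the diagram does not matter. To state the result, let $a$ and $b$ be nonincreasing, nonnegative, finitely supported sequences with $\|a\|_1+\|b\|_1\le n$. A {\em configuration of type $(a,b)$} assigns positive semidefinite matrices $A_x$ and $B_x$ to each vertex $x$, in such a way that $\tr A_x+\tr B_x\le1$, the matrix $\sum_xA_x$ has eigenvalues $a$, and $\sum_xB_x$ has eigenvalues $b$. Zero eigenvalues are ignored. Set
\[
W_{xy}=1-\tr(A_xA_y)+\tr(B_xB_y),\qquad
E(w;a,b)=\min\sum_{x<y}w_{xy}W_{xy},
\]
where the minimum is over configurations of type $(a,b)$. Writing $\tau'$ for the conjugate partition, we associate with $\tau$ the Frobenius coordinates
\[
a_i(\tau)=(\tau_i-i+1)_+,\qquad b_i(\tau)=(\tau'_i-i)_+ ,
\]
whose total is $n$. These are the finite analogs of the parameters of Thoma \cite{Thoma} and Vershik and Kerov \cite{VK}. The signs in $W_{xy}$ are those of a bosonic and a fermionic swap, as in \cite{BR}.

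\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that for all $n$, all $\tau\vdash n$, and all real symmetric weights $w$ of arbitrary sign,
\[
\big|\lambda(w,\tau)-E(w;a(\tau),b(\tau))\big|\le C\,\|w\|\,n^{2-1/24},
\qquad \|w\|=\max_{x\ne y}|w_{xy}|.
\]
\end{theorem}

We draw three consequences. First, (\ref{eq:HS}) holds with $c=2/3-o(1)$ whenever $\gamma\ge\|w\|n^{1-1/50}$, and complete bipartite graphs show that $2/3$ is optimal. Second, (\ref{eq:HS}) holds with $c=1-o(1)$ on tori of fixed dimension. Third, (\ref{eq:alon}) holds up to an additive error $o(n^2\|w\|)$ when $\tau_3=o(n)$, and the constant is again optimal. The third result falls short of Alon's conjecture, both through the additive error and through the condition on $\tau_3$.

Throughout, $C$ is a universal constant that may change from line to line. An inequality between elements of the group algebra is meant to hold in every unitary representation. For a partition $\kappa$, we write $|\kappa|$ for its size and $\cont\kappa$ for the sum of the contents of its boxes. The Frobenius norm of a matrix is $\|\cdot\|_F$.

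The plan is as follows. Section~\ref{sec:continuity} studies the classical energy $E$, and Section~\ref{sec:splitting} separates the long rows from the long columns. Section~\ref{sec:proof} combines the two to prove Theorem~\ref{thm:main}. Sections~\ref{sec:HS} and \ref{sec:dominance} treat (\ref{eq:HS}) and (\ref{eq:alon}). We end with a discussion. An appendix lists the facts (R1)--(R4) from representation theory that we use.

\section{Continuity of the classical energy}\label{sec:continuity}
In this section and the next two, we normalize the weights so that $\|w\|\le1$. It is convenient to drop the constant term from $E$, so we set
\[
F(a,b)=\sum_{x<y}w_{xy}-E(w;a,b)=\max\sum_{x<y}w_{xy}\big[\tr(A_xA_y)-\tr(B_xB_y)\big].
\]

We repeatedly use the following operation. Given a configuration, let $s_x=1-\tr A_x-\tr B_x$ and $s=\sum_xs_x$. If $X$ and $Y$ are positive semidefinite with $\tr X+\tr Y\le s$, then adding $(s_x/s)X$ to $A_x$ and $(s_x/s)Y$ to $B_x$ produces another configuration. We call this {\em filling in} $(X,Y)$.

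\begin{lemma}\label{lem:cont}
\begin{enumerate}
\item[(i)] If $(\tilde a,\tilde b)$ arises from $(a,b)$ by deleting a tail of each sequence, and all deleted entries are at most $m\le n$, then
\[
|F(a,b)-F(\tilde a,\tilde b)|\le Cn^{3/2}m^{1/2}.
\]
\item[(ii)] For any two types, with $\delta=\|a-\tilde a\|_1+\|b-\tilde b\|_1$, we have
\[
|F(a,b)-F(\tilde a,\tilde b)|\le Cn^{3/2}\delta^{1/2}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Take a configuration of type $(a,b)$, in bases for which $\sum A_x=\diag a$ and $\sum B_x=\diag b$.

(i) Let $P_x$ and $R_x$ be the diagonal blocks of $A_x$ on the retained and the deleted coordinates. Write $A_x$ and $A_y$ as sums of rank-one matrices and apply the Cauchy--Schwarz inequality to the off-diagonal blocks. This gives
\[
|\tr(A_xA_y)-\tr(P_xP_y)|\le2\sqrt{\tr(P_xP_y)\tr(R_xR_y)}+\tr(R_xR_y).
\]
We have $\sum_{x,y}\tr(P_xP_y)\le n^2$ and $\sum_{x,y}\tr(R_xR_y)\le mn$, so the sum of the right-hand side over $x,y$ is at most $3n^{3/2}m^{1/2}$. The same applies to the $B_x$. Hence $F(\tilde a,\tilde b)\ge F(a,b)-Cn^{3/2}m^{1/2}$.

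Conversely, start from a configuration of type $(\tilde a,\tilde b)$ and fill in the deleted entries on new coordinates. The objective changes by at most the sum of their squares, which is at most $mn$.

(ii) Let $c_i=\min(a_i,\tilde a_i)$, and let $D$ be diagonal with entries $\sqrt{c_i/a_i}$, where $0/0=1$. Then $\sum_xDA_xD=\diag c$, and in trace norm
\[
\|A_x-DA_xD\|_1\le2\sqrt{\tr((I-D)^2A_x)}\le2\sqrt{\tr((I-D^2)A_x)}.
\]
The sum over $x$ is at most $2\sqrt{n\delta}$. Treat the $B_x$ in the same way, and then fill in the diagonal matrices needed to reach type $(\tilde a,\tilde b)$. This adds total trace at most $\delta\le2n$. Altogether the matrices have moved by at most $C\sqrt{n\delta}$ in trace norm. The objective changes by at most $n$ times this amount, and the claim follows by symmetry.
\end{proof}

\section{Separating long rows from long columns}\label{sec:splitting}
For a vertex set $U$ and $\kappa\vdash|U|$, let $M_U(w,\kappa)$ be the largest eigenvalue in $V_\kappa$ of
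\[
T_U=\sum_{x<y,\ x,y\in U}w_{xy}\,(xy).
\]
We omit $U$ when it is the whole vertex set. Thus $\lambda(w,\tau)=\sum_{x<y}w_{xy}-M(w,\tau)$. By (R1), we have $M_U(w,\kappa')=M_U(-w,\kappa)$.

For $y\notin S$, write $J(y,S)=\sum_{x\in S}(xy)$. Since
\begin{equation}\label{eq:layer}
w_{xy}=\int_0^1\big(\mathbf 1\{w_{xy}>s\}-\mathbf 1\{w_{xy}<-s\}\big)\,ds,
\end{equation}
a bound on sums over arbitrary sets $S$ yields twice that bound for weighted sums.

\begin{lemma}\label{lem:split}
Let $1\le p\le\sqrt n$ and $\tau\vdash|U|\le n$. Let $\kappa$ consist of the first $p$ rows of $\tau$, and $\nu$ of the remaining rows. Then
\[
\Big|M_U(w,\tau)-\max_{X\subset U,\ |X|=|\kappa|}\big[M_X(w,\kappa)+M_{U\setminus X}(w,\nu)\big]\Big|\le\frac{3n^2}{\sqrt p}.
\]
\end{lemma}
\begin{proof}
We may assume that $\tau$ has $p+r$ rows with $r\ge1$. Note that $\nu_1\le n/p$.

{\em Upper bound on $M_U(w,\tau)$.}
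Realize $V_\tau$ as the space of highest weight vectors of weight $\tau$ in $(\C^{p+r})^{\otimes U}$, and refer to the basis vectors of $\C^{p+r}$ as colors. Let $e^{ij}_x$ be the matrix unit at $x$ that turns color $j$ into color $i$, and let $e^{ij}_S=\sum_{x\in S}e_x^{ij}$. Since $(xy)=\sum_{i,j}e_x^{ij}e_y^{ji}$, we can write $T_U=T^0+T^1$, where
\[
T^1=\sum_{x\ne y}w_{xy}\sum_{i\le p<j}e_y^{ji}e_x^{ij}.
\]
The operator $T^0$ preserves the set $X$ of vertices whose color is at most $p$. For given $X$, it acts as $T_X+T_{U\setminus X}$.

Let $f\in V_\tau$ be a unit vector. Its component $f_X$ belonging to $X$ is zero or a highest weight vector of weight $(\kappa,\nu)$ for $GL_p\times GL_r$. By (R3), it lies in a copy of $V_\kappa\otimes V_\nu$. Therefore $\langle f,T^0f\rangle$ is at most the maximum in the statement.

To bound $T^1$, fix $y$ and $S\subset U\setminus\{y\}$. For $i\le p$, set
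\[
g_i=e_y^{ii}f,\qquad N_i=\sum_{j>p}e_S^{ji}e_S^{ij}.
\]
We claim that
\begin{equation}\label{eq:N}
\langle g_i,N_ig_i\rangle\le(\tau_i\nu_1+n)\|g_i\|^2.
\end{equation}
The operator $N_i$ preserves the set $S'\subset S$ of vertices whose color is $i$ or exceeds $p$. Decompose $(\C\oplus\C^r)^{\otimes S'}$ according to the $GL_{1+r}$-type $\mu$, the $GL_r$-type $\zeta$, and the number $k$ of vertices of color $i$. The terms of $N_i$ that involve one vertex count the vertices with a color exceeding $p$. The other terms add up to the sum of all transpositions of $S'$, minus those between two vertices of color $i$, minus those between two vertices with colors exceeding $p$. By (R2) and (R3), $N_i$ therefore acts on the summand $(\mu,\zeta,k)$ as the scalar
\[
|\zeta|+\cont\mu-\binom k2-\cont\zeta.
\]
By (R4), $\mu/\zeta$ is a horizontal strip with $k$ boxes. Its $\ell$-th box from the left has content at most $\zeta_1+\ell-1$, so the scalar is at most $n+k\zeta_1$.

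The vector $g_i$ has exactly $\tau_i$ vertices of color $i$, so it only meets summands with $k\le\tau_i$. It has $GL_r$-type $\nu$, because $e_y^{ii}$ commutes with $GL_r$. By (R4), it only meets summands with $\zeta\subset\nu$. This proves (\ref{eq:N}).

For each $i$ we have $\sum_{j>p}\|e_y^{ij}f\|^2\le1$, and also $\sum_i\|g_i\|^2\le1$. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
\Big|\sum_{i\le p<j}\langle f,e_y^{ji}e_S^{ij}f\rangle\Big|
&=\Big|\sum_{i\le p<j}\langle e_y^{ij}f,e_S^{ij}g_i\rangle\Big|
\le\sum_{i\le p}\sqrt{\tau_i\nu_1+n}\,\|g_i\|\\
&\le\sqrt{n\nu_1+pn}\le\frac{\sqrt2\,n}{\sqrt p}.
\end{align*}
Using (\ref{eq:layer}) and summing over $y$, we obtain $|\langle f,T^1f\rangle|\le3n^2/\sqrt p$.

{\em Lower bound on $M_U(w,\tau)$.}
Fix $X$ with $|X|=|\kappa|$. The map $f\mapsto f_X$ is nonzero for some such $X$, and hence by symmetry for all. Thus the restriction of $V_\tau$ to $\Sym_X\times\Sym_{U\setminus X}$ contains $V_\kappa\otimes V_\nu$. In this subspace, choose a unit vector $u$ with
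\[
\langle u,(T_X+T_{U\setminus X})u\rangle=M_X(w,\kappa)+M_{U\setminus X}(w,\nu).
\]
For $S\subset X$, all $\Sym_S$-types in $u$ have at most $p$ rows. By (R2), $\langle u,J(y,S)u\rangle\ge-p$ for every $y\in U\setminus X$. On the other hand,
\[
\sum_{y\in U\setminus X}\langle u,J(y,X)u\rangle=\cont\tau-\cont\kappa-\cont\nu=-p|\nu|,
\]
so every term on the left equals $-p$. Since $J(y,S)=J(y,X)-J(y,X\setminus S)$, we conclude that $\langle u,J(y,S)u\rangle\in[-p,0]$. By (\ref{eq:layer}), the edges between $X$ and $U\setminus X$ contribute at most $2pn\le3n^2/\sqrt p$ in absolute value to $\langle u,T_Uu\rangle$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $1\le p\le\sqrt n$ and $\tau\vdash n$. Set $\kappa_i=\tau_i$ and $\eta_i=(\tau'_i-p)_+$ for $i\le p$, and let
\[
M^*=\max_{X,Y}\big[M_X(w,\kappa)+M_Y(-w,\eta)\big],
\]
where the maximum is over disjoint vertex sets with $|X|=|\kappa|$ and $|Y|=|\eta|$. Then $|M(w,\tau)-M^*|\le Cn^2/\sqrt p$.
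\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:split} to $\tau$, and then apply it to $\nu'$ with weights $-w$. The first $p$ rows of $\nu'$ form $\eta$. The other rows form a diagram $\omega$ in which every row and every column has length at most $n/p$. By (R2), each $J(y,S)$ has norm at most $n/p$ in $V_\omega$. In view of (\ref{eq:layer}), the term belonging to $\omega$ is at most $2n^2/p$ in absolute value.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We may assume that $n$ is large. Set $p=\lceil n^{1/12}\rceil$, and let $\kappa$, $\eta$, and $M^*$ be as in Proposition~\ref{prop:split}. The Frobenius coordinates with index larger than $p$ are at most $n/p$. The first $p$ coordinates differ from $(\kappa,\eta)$ by at most $2p^2$ in total. Lemma~\ref{lem:cont} thus gives
\[
|F(a(\tau),b(\tau))-F(\kappa,\eta)|\le Cn^{2-1/24}.
\]
By Proposition~\ref{prop:split}, it remains to compare $M^*$ with $F(\kappa,\eta)$. The next two lemmas do so.

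For the first, we use a theorem of Brand\~ao and Harrow \cite{BH}, specialized to the complete graph. It states that for $p\ge2$ and any state $\varrho$ on $(\C^p)^{\otimes m}$, there is a mixture of product states $\hat\varrho=\E\bigotimes_x\rho_x$ whose two-site marginals satisfy
\begin{equation}\label{eq:BH}
\sum_{x<y}\|\varrho_{xy}-\hat\varrho_{xy}\|_1\le C(p^2\log p)^{1/3}m^{5/3}.
\end{equation}

\begin{lemma}
We have $M^*\le F(\kappa,\eta)+Cn^{2-1/24}$.
\end{lemma}
\begin{proof}
Let $X,Y$ attain the maximum $M^*$. Write $m=|X|$, and let $\Delta=C(p^2\log p)^{1/3}n^{5/3}$. Take a unit highest weight vector $f\in(\C^p)^{\otimes X}$ of weight $\kappa$ that attains $M_X(w,\kappa)$. Let $\rho_x$ be the random density matrices that (\ref{eq:BH}) provides for $f$. Then
\[
M_X(w,\kappa)\le\E\sum_{x<y,\ x,y\in X}w_{xy}\tr(\rho_x\rho_y)+\Delta.
\]

We next show that $\sum_x\rho_x$ is close to $\diag\kappa$. Let $G=\diag(\kappa)/m$, and let $G_x$ be its action at $x$. The operator $O_{xy}=(xy)-G_x-G_y+\tr G^2$ has norm at most $4$. Its expectation in $\rho_x\otimes\rho_y$ is $\tr((\rho_x-G)(\rho_y-G))$. By (R2),
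\[
\sum_{x\ne y}\langle f,O_{xy}f\rangle=2\cont\kappa-\frac{m-1}m\|\kappa\|_2^2\le-m+\frac{\|\kappa\|_2^2}m\le0.
\]
It follows that $\E\|\sum_x\rho_x-\diag\kappa\|_F^2\le8\Delta+2n$. By the Hoffman--Wielandt inequality, the ordered spectrum $\tilde a$ of $\sum_x\rho_x$ satisfies $\E\|\tilde a-\kappa\|_1\le C\sqrt{p\Delta}$.

The same argument for $Y$, $-w$, and $\eta$ yields random density matrices $\rho'_y$ for $y\in Y$, with sum of spectrum $\tilde b$. If $Y$ is empty, there is nothing to do. Set $A_x=\rho_x$ on $X$ and $B_y=\rho'_y$ on $Y$, and let all other matrices be zero. This is a configuration of type $(\tilde a,\tilde b)$. By Lemma~\ref{lem:cont}(ii) and Jensen's inequality,
\[
M^*\le\E F(\tilde a,\tilde b)+2\Delta\le F(\kappa,\eta)+Cn^{3/2}(p\Delta)^{1/4}+2\Delta.
\]
The error is at most $Cn^{2-7/144}(\log n)^{1/12}\le Cn^{2-1/24}$.
\end{proof}

For the opposite inequality, we measure the Young diagram of a product state, as in the spectrum estimation of Keyl and Werner \cite{KW}. The second-moment bound below adapts an argument of O'Donnell and Wright \cite{OW}. The measured diagram is never reliably equal to $\kappa$, so we aim slightly inside $\kappa$ and add the missing boxes afterwards.

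\begin{lemma}
We have $M^*\ge F(\kappa,\eta)-Cn^{2-1/12}$.
\end{lemma}
\begin{proof}
Let $t=n^{3/4}$, $a_i=(\kappa_i-t)_+$, and $b_i=(\eta_i-t)_+$. By Lemma~\ref{lem:cont}(ii),
\[
F(a,b)\ge F(\kappa,\eta)-Cn^{3/2}(pt)^{1/2}\ge F(\kappa,\eta)-Cn^{2-1/12}.
\]
Take an optimal configuration of type $(a,b)$. We may assume that the $A_x$ act on $\C^q$, where $q\le p$ is the number of nonzero $a_i$, and that $\sum_xA_x=\diag a$.

Independently for each $x$, put $x$ in $\tilde X$ with probability $\tr A_x$, in $\tilde Y$ with probability $\tr B_x$, and otherwise in neither. Given $\tilde X$, form the product of the states $\rho_x=A_x/\tr A_x$ over $x\in\tilde X$, and measure its $\Sym_{\tilde X}$-type $\mu$. Define $\theta$ in the same way from $\tilde Y$ and the $B_x$. Since $T_{\tilde X}$ and $T_{\tilde Y}$ commute with these measurements, the random variable $Z=M_{\tilde X}(w,\mu)+M_{\tilde Y}(-w,\theta)$ satisfies
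\[
\E Z\ge\sum_{x<y}w_{xy}\big[\tr(A_xA_y)-\tr(B_xB_y)\big]=F(a,b).
\]

Let $R=\sum_{x\in\tilde X}\rho_x$. Given $\tilde X$, the mean of $2\cont\mu$ is $\sum_{x\ne y}\tr(\rho_x\rho_y)\le\|R\|_F^2$. As $\mu$ has at most $p$ rows, (R2) shows that the conditional mean of $\|\mu\|_2^2$ is at most $\|R\|_F^2+2pn$. Every weight of the $GL_q$-module of type $\mu$ is majorized by $\mu$, and $a$ is nonincreasing. Hence the conditional mean of $\sum_i\mu_ia_i$ is at least $\tr(R\diag a)$. Finally, $R$ is a sum of independent matrices of Frobenius norm at most one, and its mean is $\diag a$. Combining these facts,
\[
\E\|\mu-a\|_2^2\le\E\|R-\diag a\|_F^2+2pn\le3pn.
\]
The same bound holds for $\theta-b$.

If $\mu\not\subset\kappa$, then $\mu_i>a_i+t$ for some $i\le q$. Thus the event that $\mu\subset\kappa$ and $\theta\subset\eta$ has probability at least $1-6pn/t^2$. On this event, extend $\tilde X$ and $\tilde Y$ to disjoint sets of sizes $|\kappa|$ and $|\eta|$. By (R1), the restriction of $V_\kappa$ contains $V_\mu$ and that of $V_\eta$ contains $V_\theta$. The edges at an added vertex contribute an operator of norm at most $n$. Therefore
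\[
M^*\ge Z-n\big(|\kappa|-|\mu|+|\eta|-|\theta|\big)
\]
on this event. We have $\E(|\kappa|-|\mu|)_+\le pt+p\sqrt{3n}$, and similarly for $\eta$. Both $|Z|$ and $|M^*|$ are at most $n^2/2$. Taking expectations gives
\[
M^*\ge F(a,b)-6pn^3/t^2-Cnpt\ge F(a,b)-Cn^{11/6}.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Optimal constants in the comparison with random transpositions}\label{sec:HS}
From now on the weights are nonnegative, and $L_w$ is the graph Laplacian, with spectral gap $\gamma>0$.

\begin{theorem}\label{thm:HS}
We have
\[
H_w\ge\Big(\frac23-\frac{C\|w\|^2n^{2-1/24}}{\gamma^2}\Big)\frac\gamma n\,H_K .
\]
Moreover, if $w'\ge0$ and $L_w\ge L_{w'}$, then
\[
H_w\ge\tfrac12H_{w'}-C(\|w\|+\|w'\|)\,n^{2-1/24}.
\]
Neither $2/3$ nor $1/2$ can be increased.
\end{theorem}

We collect the ingredients before giving the proof. Given a configuration, let $U_{xy}=1-\tr(A_xA_y)$ and $t_x=\tr B_x$. For $x\ne y$,
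\[
U_{xy}=\tfrac12\|A_x-A_y\|_F^2+\tfrac12(1-\|A_x\|_F^2)+\tfrac12(1-\|A_y\|_F^2),
\]
so the $U_{xy}$ are squared distances in a Euclidean space. Any such squared distances $d_{xy}$ satisfy the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\sum_{x<y}w_{xy}d_{xy}\ge\frac\gamma n\sum_{x<y}d_{xy}.
\end{equation}
We also have
\begin{equation}\label{eq:U}
U_{xy}\ge1-(1-t_x)(1-t_y)\ge\max(t_x,t_y)\ge t_xt_y\ge\tr(B_xB_y)\ge0.
\end{equation}

Write $k=n-\tau_1$. By (R2), $H_K$ acts on $V_\tau$ as a scalar $c_\tau$ with $nk/2\le c_\tau\le nk$. When $k$ is small, the additive error in Theorem~\ref{thm:main} is too large. We then use an inequality of Alon \cite[Sections~1.3 and 5]{Alon}, which implies that for $k\le n/2$,
\begin{equation}\label{eq:dilute}
\lambda(w,\tau)\ge k\gamma-k^2\|w\|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:HS}]
We first show that every configuration satisfies
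\begin{equation}\label{eq:classical}
\sum_{x<y}w_{xy}W_{xy}\ge\frac{2\gamma}{3n}\sum_{x<y}W_{xy}-\gamma.
\end{equation}
Let $\bar A$ and $\bar B$ be the averages of the $A_x$ and the $B_x$. Set $u=1-\|\bar A\|_F^2$ and $v=\|\bar B\|_F^2$. Then $\sum_{x<y}W_{xy}\le n^2(u+v)/2$.

If $v\le u/2$, apply (\ref{eq:poincare}) to $U_{xy}\le W_{xy}$. Since $\sum_{x<y}U_{xy}\ge(n^2u-n)/2$, this gives (\ref{eq:classical}).

If $v>u/2$, set $r_x=(\tr(B_x\bar B))^2/v$. Then $r_x+r_y$ is at most the largest eigenvalue of the Gram matrix of $B_x$ and $B_y$. By (\ref{eq:U}),
\[
r_x+r_y\le\max(t_x,t_y)^2+\tr(B_xB_y)\le W_{xy}.
\]
The numbers $r_x+r_y$ are squared distances between orthogonal vectors, and $\sum_xr_x\ge nv$. By (\ref{eq:poincare}), the left-hand side of (\ref{eq:classical}) is at least $\gamma(n-1)v$. Since $v\le1$ and $3v\ge u+v$, this gives (\ref{eq:classical}) as well.

Note that $\gamma\le n\|w\|$. Apply Theorem~\ref{thm:main} to the signed weights $w_{xy}-2\gamma/(3n)$. With (\ref{eq:classical}), we obtain
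\[
\lambda(w,\tau)\ge\frac{2\gamma}{3n}c_\tau-C\|w\|n^{2-1/24}.
\]
If $k\ge\gamma/(3\|w\|)$, then $\gamma c_\tau/n\ge\gamma^2/(6\|w\|)$, and the first claim follows in $V_\tau$. For smaller $k$, (\ref{eq:dilute}) gives $\lambda(w,\tau)\ge\frac23k\gamma\ge\frac23\gamma c_\tau/n$.

For the second claim, (\ref{eq:U}) shows that $U_{xy}\le W_{xy}\le2U_{xy}$. Since the $U_{xy}$ are squared Euclidean distances,
\[
\sum_{x<y}w_{xy}W_{xy}\ge\sum_{x<y}w_{xy}U_{xy}\ge\sum_{x<y}w'_{xy}U_{xy}\ge\tfrac12\sum_{x<y}w'_{xy}W_{xy}.
\]
Now apply Theorem~\ref{thm:main} to $w-w'/2$.

For optimality, let $n=2m$ and let $w$ be the complete bipartite graph $K_{m,m}$. Let $w'$ be its complement, which consists of two cliques. Then $\gamma=m$ and $L_w\ge L_{w'}$. The representation $V_{(2^m)}$ contains a vector that is antisymmetric within each side. On this vector,
\[
H_K=3m(m-1),\qquad H_{w'}=2m(m-1),\qquad H_w=m(m-1).
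\]
Both $H_w=\frac23(\gamma/n)H_K$ and $H_w=\frac12H_{w'}$ hold there.
\end{proof}

We now turn to sparse graphs, which we replace by their heat kernels. The tool is the octopus inequality, formulated independently by Dieker \cite{Dieker} and by Caputo, Liggett, and Richthammer, and proved in \cite{CLR}. It states that for a vertex $x$ and nonnegative numbers $c_y$, $y\ne x$,
\[
\Big(\sum_{y\ne x}c_y\Big)\sum_{y\ne x}c_y\,(1-(xy))\ge\sum_{y<z,\ y,z\ne x}c_yc_z\,(1-(yz)).
\]

\begin{theorem}\label{thm:sparse}
Let $t>0$, $P_t=e^{-tL_w}$, and $h=n\max_{x,y}P_t(x,y)$. Then
\[
H_w\ge\frac{1-e^{-\gamma t}-Chn^{-1/48}}{tn}\,H_K.
\]
\end{theorem}
\begin{proof}
The first step follows \cite{AK20,HKS}. Let $P$ be a symmetric stochastic matrix, and write $H_P$ for the Laplacian whose weights are its off-diagonal entries. The octopus inequality with $c_y=P_{xy}$ gives
\[
\sum_{y<z}P_{xy}P_{xz}(1-(yz))\le\sum_{y\ne x}P_{xy}(1-(xy)),
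\]
where $y$ or $z$ may equal $x$ on the left. Summing over $x$ gives $H_{P^2}\le2H_P$. Iterate this $j$ times starting from $P=I-2^{-j}tL_w$, and let $j\to\infty$. We obtain $H_{P_t}\le tH_w$.

The weights $P_t$ are at most $h/n$ and have gap $g=1-e^{-\gamma t}\le1$. Moreover, subtracting $1/n$ from every entry of $P_t$ leaves a positive semidefinite matrix. Hence every configuration satisfies
\[
\sum_{x<y}P_t(x,y)\tr(B_xB_y)\ge\frac1n\sum_{x<y}\tr(B_xB_y)-\frac h2.
\]
Together with (\ref{eq:poincare}) for $U_{xy}$, this gives $\sum_{x<y}(P_t(x,y)-g/n)W_{xy}\ge-h/2$. Since $h\ge1$, Theorem~\ref{thm:main} yields
\[
\lambda(P_t,\tau)\ge gc_\tau/n-Chn^{1-1/24}.
\]
If $k\ge n^{1-1/48}$, the error is at most $Chn^{-1/48}c_\tau/n$. For smaller $k$, (\ref{eq:dilute}) gives $\lambda(P_t,\tau)\ge k(g-hn^{-1/48})$. This suffices, because the theorem is trivial when its constant is negative; in particular, we may assume that $n$ is large.
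\end{proof}

On the torus $(\mathbb Z/\ell\mathbb Z)^d$ with $d$ fixed, $h$ stays bounded as $\ell\to\infty$ if $t=\varepsilon/\gamma$. Letting first $\ell\to\infty$ and then $\varepsilon\to0$, we find that (\ref{eq:HS}) holds with $c=1-o(1)$. The representation $V_{(n-1,1)}$ shows that $c$ can never exceed $1$.

\section{The dominance order}\label{sec:dominance}
In this section, we prove the following asymptotic version of (\ref{eq:alon}).

\begin{theorem}\label{thm:alon}
For all $w\ge0$ and all partitions $\sigma\trianglerighteq\tau$ of $n$,
\[
\lambda(w,\sigma)\le\tfrac32\lambda(w,\tau)+C\|w\|\big(n^{2-1/24}+n^{3/2}\tau_3^{1/2}\big).
\]
\end{theorem}
\begin{proof}
Let $p=\lceil n^{1/12}\rceil$ and $\beta=n/(n+p^2)$, and set
\begin{align*}
a&=\beta(\tau_1,\tau_2),& b&=\beta(\tau'_1,\ldots,\tau'_p),\\
\tilde a&=\beta(\sigma_1,\ldots,\sigma_p),& \tilde b&=\beta(\sigma'_1,\ldots,\sigma'_p).
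\end{align*}
The factor $\beta$ ensures that each pair has total at most $n$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:cont}, it is enough to show that $E(w;\tilde a,\tilde b)\le\frac32E(w;a,b)$. We start from an optimal configuration of type $(a,b)$ and modify it in three steps.

{\em Step 1: the two rows.}
Let $s=a_1+a_2$, $a_1^*=\min(\tilde a_1,s)$, and $a_2^*=s-a_1^*$. Dominance gives $a_1^*\ge a_1$, and $a^*\le\tilde a$ entrywise. We show that $a$ can be changed into $a^*$ without raising the energy and without changing any $\tr A_x$.

The $A_x$ act on $\C^2$. Write each as a positive combination of rank-one projections, and list all of these with their weights $m_i>0$ and Bloch vectors $u_i\in S^2$. Two such projections have inner product $(1+u_i\cdot u_j)/2$. The largest eigenvalue of $\sum_xA_x$ is $(s+|Q|)/2$, where $Q=\sum_im_iu_i$. Up to a constant, the energy is $-\Phi(u)$, where $\Phi$ is a nonnegative combination of the products $u_i\cdot u_j$. Initially $|Q|\le r$, where $r=2a_1^*-s$, and we need to reach $|Q|=r$ without decreasing $\Phi$.

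If $r=s$, take all $u_i$ equal. Otherwise, for $\varepsilon>0$, maximize $\Phi+\varepsilon|Q|^2$ subject to $|Q|\le r$. Suppose that a maximizer has $|Q|<r$. It is then a local maximum on $(S^2)^N$ of a function $\sum_{i<j}c_{ij}\,u_i\cdot u_j$ with all $c_{ij}>0$, where $N$ is the number of vectors.

We use a second variation known from the study of synchronization on spheres \cite{MTG}. For $\xi\in\mathbb R^3$, replace each $u_i$ by the normalization of $u_i+z(\xi-(\xi\cdot u_i)u_i)$. Summed over $\xi$ in an orthonormal basis, the coefficient of $z^2$ in the objective is
\[
\sum_{i<j}c_{ij}\big(1+(u_i\cdot u_j)^2-2\,u_i\cdot u_j\big)=\sum_{i<j}c_{ij}(1-u_i\cdot u_j)^2.
\]
At a local maximum this is nonpositive. Hence all $u_i$ are equal and $|Q|=s>r$, a contradiction. So every maximizer has $|Q|=r$. Letting $\varepsilon\to0$ along a convergent subsequence completes the step.

{\em Step 2: the columns.}
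Since $\tau'\trianglerighteq\sigma'$, the partial sums of $\tilde b$ are at most those of $b$. Hence $\tilde b=Db$ for a nonnegative matrix $D$ whose row and column sums are at most one \cite[Section~2.C]{MOA}. Such a matrix is a contraction for the Euclidean norm.

Choose a basis with $\sum_xB_x=\diag b$, let $d_x$ be the diagonal of $B_x$, and set $\tilde B_x=\diag(Dd_x)$. Then $\tr\tilde B_x\le t_x$ and $\sum_x\tilde B_x=\diag\tilde b$. If $t_xt_y>0$, then
\[
\frac{\tr(\tilde B_x\tilde B_y)}{t_xt_y}
\le\frac14\Big\|D\Big(\frac{d_x}{t_x}+\frac{d_y}{t_y}\Big)\Big\|_2^2
\le\frac14\Big\|\frac{B_x}{t_x}+\frac{B_y}{t_y}\Big\|_F^2
\le\frac12+\frac{\tr(B_xB_y)}{2t_xt_y}.
\]
By (\ref{eq:U}), we get $\tr(\tilde B_x\tilde B_y)\le\frac12U_{xy}+\frac12\tr(B_xB_y)$, which also holds if $t_xt_y=0$. Replacing $B_x$ by $\tilde B_x$ therefore multiplies each $W_{xy}$ by at most $3/2$.

{\em Step 3: the remaining boxes.}
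In a basis with $\sum_xA_x=\diag a^*$, fill in $(\diag(\tilde a-a^*),0)$. This is possible because $\|\tilde a\|_1+\|\tilde b\|_1\le n$. It can only increase $\tr(A_xA_y)$, and it produces a configuration of type $(\tilde a,\tilde b)$.
\end{proof}

The factor $3/2$ in Theorem~\ref{thm:alon} is optimal. Alon's example \cite{Alon} is a star, and the following is a dense version of it. Let $n$ be even, let $h=\lfloor\varepsilon n\rfloor$ for a small $\varepsilon>0$, and take the graph $K_{h,n-h}$. Let $\tau'=(n-h,h)$ and $\sigma'=(n/2,n/2)$. By Lemma~\ref{lem:cont}, we may use the types $(0,\tau')$ and $(0,\sigma')$.

For $\tau$, assigning orthogonal rank-one projections to the two sides gives energy $h(n-h)$. For $\sigma$, let $R$ be the sum of the $B_x$ over the small side, so that $\tr R=h$. The energy is
\[
h(n-h)+\tr\big(R(\tfrac n2I-R)\big)\ge h(n-h)+\tfrac12hn-h^2.
\]
The ratio of this bound to $h(n-h)$ tends to $3/2$ when first $n\to\infty$ and then $\varepsilon\to0$.

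\section{Discussion}
\subsection*{Three or more long rows}
The condition on $\tau_3$ enters only in Step 1 of the proof of Theorem~\ref{thm:alon}. Without it, Steps 2 and 3 reduce the dense case of (\ref{eq:alon}) to a question about the matrices $A_x$ alone. One has to move the spectrum of $\sum_xA_x$ to a prescribed point higher in the dominance order while controlling the energy. For $2\times2$ matrices this costs nothing. We do not know its cost for larger matrices.

\subsection*{The role of the columns}
If all $B_x$ vanish, the $W_{xy}$ are squared Euclidean distances, and the proof of Theorem~\ref{thm:HS} gives the constant $1$ in both of its inequalities. The losses in Theorems~\ref{thm:HS} and \ref{thm:alon} thus come from diagrams with macroscopic columns. In Theorem~\ref{thm:sparse} there is no such loss, because the heat kernel is positive semidefinite.

\subsection*{Sparse expanders}
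An expander of bounded degree is covered neither by Theorem~\ref{thm:HS} nor, with a sharp constant, by Theorem~\ref{thm:sparse}. We do not know whether (\ref{eq:HS}) holds with $c=2/3$ for every weighted graph. The example $K_{m,m}$ shows that no larger constant is possible for any even $n\ge4$.

\appendix
\section{Background on representation theory}
The facts below are standard; see \cite{GW,Sagan,VO}. The content of the box in row $i$ and column $j$ of a Young diagram is $j-i$.

\medskip\noindent
(R1) We have $V_{\tau'}\cong V_\tau\otimes\mathrm{sgn}$. The restriction of $V_\tau$ to $\Sym_S$ contains exactly those $V_\zeta$ with $\zeta\vdash|S|$ and $\zeta\subset\tau$.

\medskip\noindent
(R2) The sum of all transpositions acts on $V_\tau$ as $\cont\tau$, and
\[
2\cont\tau=\|\tau\|_2^2-\sum_i(2i-1)\tau_i.
\]
The Jucys--Murphy element $J(y,S)$ commutes with $\Sym_S$. On the vectors in $V_\tau$ of $\Sym_S$-type $\zeta$, its eigenvalues are contents of boxes of $\tau$ that can be added to $\zeta$.

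In particular, $H_K$ acts as $c_\tau=\binom n2-\cont\tau$. With $k=n-\tau_1$, the bounds $nk/2\le c_\tau\le nk$ follow from
\[
\binom{\tau_1}2-\binom{k+1}2\le\cont\tau\le\frac{n(\tau_1-1)}2.
\]

\medskip\noindent
(R3) By Schur--Weyl duality, $(\C^q)^{\otimes m}$ is the direct sum, over $\mu\vdash m$ with at most $q$ rows, of $V_\mu$ tensored with the irreducible $GL_q$-module of highest weight $\mu$. The highest weight vectors of weight $\mu$ form a copy of $V_\mu$. Every weight of that module is majorized by $\mu$.

\medskip\noindent
(R4) The $GL_{1+r}$-module of type $\mu$ contains the $GL_r$-module of type $\zeta$ only if $\mu/\zeta$ is a horizontal strip, that is, has at most one box in each column. If the $GL_r$-module of type $\nu$ occurs in the tensor product of the module of type $\zeta$ with a polynomial representation, then $\zeta\subset\nu$.

{\small
\begin{thebibliography}{99}
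\bibitem{Alon} G. Alon, \emph{Spectral comparison on Specht modules and mixing of the interchange process}, arXiv:2610.22151 (2026).
\bibitem{AK13} G. Alon and G. Kozma, \emph{Ordering the representations of $S_n$ using the interchange process}, Canad. Math. Bull. \textbf{56} (2013), 13--30.
\bibitem{AK20} G. Alon and G. Kozma, \emph{Comparing with octopi}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020), 2672--2685.
\bibitem{BR} A. Berele and A. Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.
\bibitem{BRR} J. E. Bj\"ornberg, H. Rosengren, and K. Ryan, \emph{Heisenberg models and Schur--Weyl duality}, Adv. in Appl. Math. \textbf{151} (2023).
\bibitem{BH} F. G. S. L. Brand\~ao and A. W. Harrow, \emph{Product-state approximations to quantum states}, Comm. Math. Phys. \textbf{342} (2016), 47--80.
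\bibitem{CLR} P. Caputo, T. M. Liggett, and T. Richthammer, \emph{Proof of Aldous' spectral gap conjecture}, J. Amer. Math. Soc. \textbf{23} (2010), 831--851.
\bibitem{Dieker} A. B. Dieker, \emph{Interlacings for random walks on weighted graphs and the interchange process}, SIAM J. Discrete Math. \textbf{24} (2010), 191--206.
\bibitem{GW} R. Goodman and N. R. Wallach, \emph{Symmetry, representations, and invariants}, Springer, 2009.
\bibitem{HKS} J. Hermon, G. Kozma, and J. Salez, \emph{Universality of cutoff for the exclusion process}, arXiv:2609.31187 (2026).
\bibitem{HS} J. Hermon and J. Salez, \emph{The interchange process on high-dimensional products}, Ann. Appl. Probab. \textbf{31} (2021), 84--98.
\bibitem{KW} M. Keyl and R. F. Werner, \emph{Estimating the spectrum of a density operator}, Phys. Rev. A \textbf{64} (2001), 052311.
\bibitem{Lieb} E. H. Lieb, \emph{The classical limit of quantum spin systems}, Comm. Math. Phys. \textbf{31} (1973), 327--340.
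\bibitem{MTG} J. Markdahl, J. Thunberg, and J. Gon\c{c}alves, \emph{Almost global consensus on the $n$-sphere}, IEEE Trans. Automat. Control \textbf{63} (2018), 1664--1675.
\bibitem{MOA} A. W. Marshall, I. Olkin, and B. C. Arnold, \emph{Inequalities: theory of majorization and its applications}, 2nd ed., Springer, 2011.
\bibitem{OW} R. O'Donnell and J. Wright, \emph{Efficient quantum tomography}, Proc. 48th ACM Symposium on Theory of Computing (2016), 899--912.
\bibitem{Sagan} B. E. Sagan, \emph{The symmetric group}, 2nd ed., Springer, 2001.
\bibitem{Simon} B. Simon, \emph{The classical limit of quantum partition functions}, Comm. Math. Phys. \textbf{71} (1980), 247--276.
\bibitem{Thoma} E. Thoma, \emph{Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe}, Math. Z. \textbf{85} (1964), 40--61.
\bibitem{VK} A. M. Vershik and S. V. Kerov, \emph{Asymptotic theory of characters of the symmetric group}, Funct. Anal. Appl. \textbf{15} (1981), 246--255.
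\bibitem{VO} A. Okounkov and A. Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. \textbf{2} (1996), 581--605.
\end{thebibliography}
}

\end{document}
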